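\documentclass{amsart}
\usepackage{a4wide,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption (H)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\d}{\,\mathrm{d}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Strong Curved Ingham Inequalities]{Curved Ingham Inequalities in Arbitrary Time\\ and for Every Dispersion Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
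Let $s>1$, $T>0$, and let $p$ be a real $\cc^2$ function on $[0,T]$ that is not affine. We prove that the $L^2$ norm of
$$F(t,x)=\sum_{n\in\Z}c_ne^{2\pi i(|n|^st+nx)}$$
along the curve $x=p(t)$ is equivalent to the $\ell^2$ norm of the coefficients. Haak, Jaming, Wang and Wang obtained this equivalence for curves modelled on $t^\alpha$, when $s>\max(3/2,2-1/\alpha)$ and $T$ is large. The range $s>1$ is optimal.

The proof has two independent parts. We first establish the estimate for high frequencies, by showing that waves travelling in opposite directions have incompatible symmetries in phase space. We then show that every $\cc^2$ graph on which a non-zero sum $F$, finite or infinite, vanishes is a line segment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Write $\e(x)=e^{2\pi ix}$. For $s>1$ and $c=(c_n)\in\ell^2(\Z)$, the dispersive trigonometric sum
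\begin{equation}\label{eq:F}
F(t,x)=\sum_{n\in\Z}c_n\e(|n|^st+nx)
\end{equation}
solves a fractional Schr\"odinger equation on the circle. We ask whether $c$ can be recovered in a stable way from the values of $F$ at one moving point $x=p(t)$, $0\le t\le T$.

When $p$ is affine, $F(t,p(t))$ is a non-harmonic Fourier series. One can then use the inequality of Ingham \cite{Ingham} and its small-time versions due to Kahane \cite{Kahane} and Haraux \cite{Haraux}. The answer depends on the arithmetic of the slope. For $s=2$ it is positive, for every $T>0$, exactly when the slope is not an integer. See Jaming and Komornik \cite{JK}, and Wang and Wang \cite{WW} for other dispersion relations.

Curved trajectories were studied by Haak, Jaming, Wang and Wang \cite{HJWW}. Their Assumption $(H_\alpha)$, where $\alpha>1$, requires that $p\in\cc^1([0,\infty))\cap\cc^2((0,\infty))$ satisfy $|p'(t)|\asymp t^{\alpha-1}$ and $|p''(t)|\gtrsim t^{\alpha-2}$.

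\begin{theorem}[{\cite[Theorem 1.3]{HJWW}}]\label{thm:old}
Let $p$ satisfy $(H_\alpha)$. If $s>3/2$, then $\int_0^T|F(t,p(t))|^2\d t\le C(T)\|c\|^2$ for all $T>0$. If also $s>2-1/\alpha$, then $\int_0^T|F(t,p(t))|^2\d t\ge \tilde C(p,s)\,T\|c\|^2$ for $T>T(p,s)$.
\end{theorem}

For a prescribed $T>0$, the same paper gives a lower bound for high frequencies when $s>2$, and for all frequencies when $s$ exceeds a threshold depending on $T$. It also shows that a non-zero finite sum cannot vanish on the graph of a non-affine entire function, or of a meromorphic function with a pole. This leaves open the range $1<s\le3/2$ and, for a given $s$, the case of small times.

\subsection{Main results}
We remove both restrictions, for a larger class of curves.

\begin{assumption}
The function $p:[0,T]\to\R$ is of class $\cc^1$, its derivative has bounded variation, and on some open subinterval $p$ is of class $\cc^2$ and not affine.
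\end{assumption}

Every non-affine $p\in\cc^2([0,T])$ satisfies (H). So does every function satisfying $(H_\alpha)$, for every $T>0$, because its derivative is monotone.

\begin{theorem}[Strong Curved Ingham Inequality]\label{thm:main}
Let $s>1$, $T>0$, and let $p$ satisfy {\rm(H)}. There is a constant $C=C(s,T,p)$ such that, for every $c\in\ell^2(\Z)$,
\begin{equation}\label{eq:main}
\frac1C\sum_{n\in\Z}|c_n|^2\le\int_0^T\Bigl|\sum_{n\in\Z}c_ne^{2\pi i(np(t)+|n|^st)}\Bigr|^2\d t\le C\sum_{n\in\Z}|c_n|^2 .
\end{equation}
\end{theorem}

The theorem fails for $s=1$. In that case every function $f(t+x)$ with positive frequencies has the form \eqref{eq:F}, and $f$ can have norm $1$ while being arbitrarily small on a given proper arc of the circle. It also fails for $p=0$, as odd sequences show. Our lower constant is not effective. In particular, we do not extend its linear growth as $T\to\infty$ beyond the range of Theorem~\ref{thm:old}.

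The upper bound follows by treating positive and negative frequencies separately. The lower bound is a consequence of the next two theorems.

\begin{theorem}[High frequencies]\label{thm:high}
Let $s>1$, let $J$ be a compact interval and let $p\in\cc^2(J;\R)$ be non-affine. There are $N_0$ and $C$ such that $\|c\|^2\le C\int_J|F(t,p(t))|^2\d t$ whenever $c_n=0$ for $|n|<N_0$.
\end{theorem}

\begin{theorem}[Zero sets]\label{thm:zero}
Let $s$, $J$ and $p$ be as in Theorem~\ref{thm:high}. If $c\in\ell^2(\Z)$ and $F(t,p(t))=0$ for almost every $t\in J$, then $c=0$.
\end{theorem}

For $s>3/2$, Theorem~\ref{thm:high} follows from van der Corput's lemma and Schur's test, the tools used in \cite{HJWW}. For smaller $s$ we use symmetries instead. The positive and the negative frequency parts of $F(t,p(t))$ are each invariant under a discrete flow in phase space. If they nearly cancel, both are nearly invariant under the group generated by the two flows. We find in this group an element that almost fixes the points of phase space but changes the phase. When $p$ has little regularity, this element is built by a recursion modelled on the Solovay--Kitaev algorithm \cite{DN} and on Ghys's commutators of diffeomorphisms close to the identity \cite{Ghys}.

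Theorem~\ref{thm:zero} cannot be reduced to eigenfunctions in the usual way, since the curve is not invariant under time translations. We first obtain decay of the coefficients from virial estimates, in the spirit of Mourre \cite{Mourre} and Froese--Herbst \cite{FH}. We then complexify the curve, as Bourgain and Rudnick \cite{BR} do for toral eigenfunctions. Finally we combine its symmetry under conjugation with curved versions of the gap theorems of Fabry and P\'olya (see \cite{Polya}).

Section~\ref{sec:2} contains the upper bound and the reduction of Theorem~\ref{thm:main} to the other two theorems. These are proved in Sections~\ref{sec:3} and~\ref{sec:4}.

\section{The curved Ingham inequality}\label{sec:2}

Throughout the paper we write
$$\phi_n(t)=|n|^st+np(t),\qquad e_n=\e(\phi_n),\qquad u=\sum_{n}c_ne_n,\qquad u_\pm=\sum_{\pm n>0}c_ne_n .$$

\subsection{A technical lemma}
Put $\lambda_{n,m}=\bigl||n|^s-|m|^s\bigr|$ and $\Lambda=1+\|p'\|_\infty$. Since $a^s-b^s\ge(a-b)a^{s-1}$ for $a\ge b\ge0$, we have
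\begin{equation}\label{eq:schur}
\sum_{m:\,|m|\ne|n|}\lambda_{n,m}^{-1}\lesssim|n|^{1-s}\log|n|,\qquad|n|\ge2 .
\end{equation}
Suppose that $p'$ has bounded variation on a compact interval $I$. If $\lambda_{n,m}\ge2\Lambda|n-m|>0$, then the supremum and the variation of $1/(\phi_n'-\phi_m')$ are $O(1/\lambda_{n,m})$. For such pairs an integration by parts gives
\begin{equation}\label{eq:ibp}
\Bigl|\int_Ib\,e_n\overline{e_m}\d t\Bigr|\lesssim\|b\|_{\cc^1}\lambda_{n,m}^{-1}.
\end{equation}
The condition holds for all large distinct $n,m$ of the same sign. Schur's test therefore proves the following.

\begin{lemma}\label{lem:one}
Let $\|b_n\|_{\cc^1(I)}\le B$ for all $n$. If $N$ is large and $c$ is supported in $\{n\ge N\}$ or in $\{n\le-N\}$, then
$$\int_I\Bigl|\sum c_nb_ne_n\Bigr|^2=\sum|c_n|^2\int_I|b_n|^2+O\bigl(B^2N^{1-s}\log N\,\|c\|^2\bigr).$$
The constants depend only on $s$, $|I|$, $\Lambda$ and the variation of $p'$.
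\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
Split $u$ into the sums over $n\ge N$, $n\le-N$ and $|n|<N$. By Lemma~\ref{lem:one}, the series converges in $L^2(0,T)$ and the upper bound holds. By Theorem~\ref{thm:high}, the operator $c\mapsto u$ is bounded below on a closed subspace of finite codimension, so its range is closed. By Theorem~\ref{thm:zero} it is injective. Hence it is bounded below. \qed

\section{The high-frequency case}\label{sec:3}

In this section we assume that Theorem~\ref{thm:high} fails and derive a contradiction. The estimate then fails on every subinterval. After shrinking and translating $J$, we may assume that $J=[-r,r]$, that $p''\ne0$ on $J$, and that $p$ is either analytic on $J$ or analytic on no subinterval of $J$. We extend $p|_J$ to a compactly supported $\cc^2$ function on $\R$.

\subsection{Localization in frequency}
For every $N_1$ there is a finitely supported unit vector $c$, supported in $|n|\ge N_1$, with $Q(c):=\int_J|u|^2\le1/N_1$. Consider the blocks $B_k=\{n:k\le|n|^{s-1}/(4\Lambda)<k+1\}$. Indices in distinct non-adjacent blocks satisfy \eqref{eq:ibp}. By \eqref{eq:schur}, the absolute values of the corresponding terms of $Q(c)$ add up to $o(1)$ as $N_1\to\infty$. By Lemma~\ref{lem:one}, the interaction between $B_k$ and $B_{k+1}$ is $O(\|c1_{B_k}\|\,\|c1_{B_{k+1}}\|)$.

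Group the blocks into runs of $M=\lfloor\log N_1\rfloor$ consecutive ones. For one of the $M$ ways to do this, the interactions between adjacent blocks of different runs add up to $O(1/M)$. Then $\sum_BQ(c1_B)=o(1)$, where $B$ ranges over the runs, and so one run satisfies $Q(c1_B)=o(\|c1_B\|^2)$. We obtain a sequence of integers $N\to\infty$ and of vectors $c$ with
\begin{equation}\label{eq:quasi}
\|c\|=1,\qquad\|u_++u_-\|_{L^2(J)}\to0,\qquad|n|^{s-1}=N^{s-1}+O(\log N)\ \text{ if }c_n\ne0 .
\end{equation}
All limits below are taken along this sequence. By Lemma~\ref{lem:one}, $\int_I|u_\pm|^2\to|I|/2$ for every bounded interval $I$.

The support of $c$ has $O(1+N^{2-s}\log N)$ elements. For two of them of opposite signs, van der Corput's second derivative test \cite[Chapter VIII]{Stein} gives $|\int_Je_n\overline{e_m}|\lesssim N^{-1/2}$. If $s>3/2$, it follows that $\int_Ju_+\overline{u_-}\to0$, which contradicts \eqref{eq:quasi}. From now on $1<s\le3/2$, and we set
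$$\beta=\frac1{s-1}\ge2,\qquad\eps=N^{1-s},\qquad h=N^{-s}=\eps^{\beta+1},\qquad\Delta=N^{1/2}\eps^{-1/4}.$$
Note that $N/\Delta^2=h\Delta^2=\eps^{1/2}$.

\subsection{Two flows in phase space}
Points of phase space are written $z=(t,\eta)$. Let $z_0=(0,1)$ and $U=[-r/2,r/2]\times[1/2,2]$. Fix $g\in\cc_c^\infty(-1,1)$ with $\|g\|_2=1$ and define
\begin{equation}\label{eq:G}
G_\pm(t,\eta)=(\Delta/h)^{1/2}\int_\R u_\pm(t+x)\,\e(-\eta x/h)\,\widehat g(\Delta x)\d x,\qquad G=G_+ .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int_\R|G_\pm(t,\eta)|^2\d\eta=\int_\R|u_\pm(t+x)|^2\,\Delta|\widehat g(\Delta x)|^2\d x .
\end{equation}
The same identity for $u_++u_-$ shows that $G_++G_-\to0$ in $L^2(U)$. For small $\eps$ we define two coordinate systems $(y_\pm,a_\pm)$ on $U$ by
$$a_\pm^s\pm\eps a_\pm p'(t)=\eta,\qquad y_\pm=sa_\pm^{s-1}t\pm\eps p(t).$$

\begin{lemma}\label{lem:H}
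On $U$ we have $|G|^2\d t\d\eta\to\frac12\d t\otimes\delta_{\eta=1}$ weakly. Moreover, there are functions $H_\pm(y,a)$, $\eps$-periodic in $y$, such that
$$G_\pm=\e\bigl((1-s)a_\pm^st/h\bigr)H_\pm(y_\pm,a_\pm)+o(1)\quad\text{in }L^2(U).$$
\end{lemma}

\begin{proof}
We treat $G_+$. Let $F_+$ be the part of $F$ with $n>0$. In \eqref{eq:G}, replace $u_+(t+x)$ by $F_+(t+x,p(t)+xp'(t))$. The difference is at most
$$\int_{|\xi|\le Cx^2}|\partial_2F_+(t+x,p(t+x)+\xi)|\d\xi,$$
whose norm in $L^2_t(J)$ is $O(Nx^2)$ by Lemma~\ref{lem:one}. By Plancherel's theorem,
$$G_+=(h\Delta)^{-1/2}\sum_{n>0}c_ne_n(t)\,g\Bigl(\frac{\phi_n'(t)-\eta/h}{\Delta}\Bigr)+O(N/\Delta^2)\quad\text{in }L^2(J\times\R).$$
The sum is supported in $\eta=1+o(1)$. With \eqref{eq:planch}, this proves the first claim.

Now use the coordinates $t$ and $\nu=Na_+$, so that $\eta/h=\nu^s+\nu p'(t)$. Put
$$H_+(y,a)=(h\Delta)^{-1/2}\sum_{n>0}c_n\e(ny/\eps)\,g\Bigl(\frac{s(n-Na)}{\eps\Delta}\Bigr),\qquad\rho=n^s-\nu^s-s\nu^{s-1}(n-\nu).$$
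The remaining error is $(h\Delta)^{-1/2}\sum c_nb_{n,\nu}(t)e_n(t)$, where
$$b_{n,\nu}(t)=g\Bigl(\frac{n^s-\nu^s+(n-\nu)p'(t)}{\Delta}\Bigr)-\e(-\rho t)\,g\Bigl(\frac{s(n-\nu)}{\eps\Delta}\Bigr).$$
This function vanishes unless $|n-\nu|\le2\eps\Delta$. In that case $\nu/N\to1$ and $\rho=O(h\Delta^2)$, so $\|b_{n,\nu}\|_{\cc^1}=o(1)$. We apply Lemma~\ref{lem:one} for fixed $\nu$ and integrate, using $\mathrm d\eta\lesssim\mathrm d\nu/N$. The squared error is $o(1)\,(h\Delta)^{-1}\eps\Delta/N=o(1)$.
\end{proof}

Introduce a third variable $S$. Let $\Phi_\pm^\sigma$ be the transformation of $(t,\eta,S)$ that fixes $a_\pm$ and $S+(s-1)a_\pm^st$ and adds $\sigma$ to $y_\pm$. It preserves the form
$$\mathrm dS-\eta\d t=\mathrm d\bigl(S+(s-1)a_\pm^st\bigr)-a_\pm\d y_\pm ,$$
and so it acts on $z$ by an area-preserving $\cc^1$ map. A \emph{word} is a composition of maps $\Phi_\pm^\sigma$ with $\sigma\in\eps\Z$. For a word $W(t,\eta,S)=(t',\eta',S+S_W(z))$ we write $Wz=(t',\eta')$ and
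$$\Theta_W(z)=\eta(t'-t)-S_W(z),\qquad\err_W(z)=\bigl|\e(-S_W(z)/h)\,G(Wz)-G(z)\bigr| .$$
Invariance of the form gives
\begin{equation}\label{eq:dTheta}
\mathrm dS_W=\eta'\d t'-\eta\d t,\qquad\mathrm d\Theta_W=(t'-t)\d\eta-(\eta'-\eta)\d t' .
\end{equation}
We also have
\begin{equation}\label{eq:sub}
\err_{W_1W_2}\le\err_{W_1}\circ W_2+\err_{W_2},\qquad\err_{W^{-1}}=\err_W\circ W^{-1}.
\end{equation}
By Lemma~\ref{lem:H}, for each choice of sign, $\e(-S/h)G$ is within $o(1)$ of a function invariant under all $\Phi_\pm^\sigma$ with $\sigma\in\eps\Z$. Hence
\begin{equation}\label{eq:inv}
\|\err_W\|_{L^2(U_0)}\to0,
\end{equation}
uniformly over words of bounded length whose partial compositions map $U_0$ into $U$. Here and below $U_0$ is a small fixed disc centred at $z_0$, and the parameters $\sigma$ are small enough for this condition to hold.

\begin{lemma}\label{lem:phase}
There are functions $G^*$, tending to $0$ in $L^2(U)$, such that
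$$|\e(\Theta_W(z)/h)-1|\,|G(z)|\le\err_W(z)+G^*(z)\qquad\text{whenever }|Wz-z|\le(\eps h)^{1/2}.$$
\end{lemma}

\begin{proof}
The function $G_{a,b}(z)=\e(-\eta a/(h\Delta))\,G(t+a/\Delta,\eta+bh\Delta)$ is given by \eqref{eq:G} with $\widehat g(x)$ replaced by $\widehat g(x-a)\e(-b(x-a))$. So its derivatives in $(a,b)\in[-1,1]^2$ are bounded in $L^2(U)$. By Sobolev embedding in $(a,b)$, the function $G^*=\sup_{|a|,|b|\le\eps^{1/4}}|G_{a,b}-G|$ has norm $O(\eps^{1/4})$. Under the hypothesis, $\e(-S_W/h)G(Wz)=\e(\Theta_W/h)G_{a,b}(z)$ for some $|a|,|b|\le\eps^{1/4}$.
\end{proof}

It remains to find a word that hardly moves points and for which $\Theta_W/h$ is far from the integers. We write $w=\eta^{1-1/s}$, so that $\eta^{1/s}=w^\beta$, and $Z_f=(\partial_\eta f,-\partial_tf)$.

\subsection{Nowhere analytic curves}
Assume that $p$ is analytic on no subinterval of $J$. For $|\sigma|\le\sigma_0$, with $\sigma_0$ small, put
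$$K_\sigma=\Phi_-^{-\sigma}\Phi_+^\sigma,\qquad f_\sigma=2w^\beta\Bigl(p(t)-p\Bigl(t+\frac\sigma{sw}\Bigr)\Bigr).$$

\begin{lemma}\label{lem:K}
Uniformly in $\sigma$, the map $K_\sigma-\id-\eps Z_{f_\sigma}$ is $O(\eps^2)$ in $\cc^0(U_0)$ and $o(\eps)$ in $\cc^1(U_0)$. The $\cc^1$ curve $\sigma\mapsto Z_{f_\sigma}(z_0)$ is not contained in a line. Some real linear combination $Z=\sum\lambda_iZ_{f_{\sigma_i}}$ has $Z(z_0)=0$ and $DZ(z_0)$ invertible.
\end{lemma}

\begin{proof}
On phase space, $\Phi_\pm^\sigma=E_\pm^{-1}\Phi_0^\sigma E_\pm$, where $\Phi_0^\sigma(t,\eta)=(t+\sigma/(sw),\eta)$ and
$$E_\pm(z)=\Bigl(\frac{y_\pm}{sa_\pm^{s-1}},a_\pm^s\Bigr)=z\pm\eps\Bigl(\frac{p(t)}{sa_\pm^{s-1}},-a_\pm p'(t)\Bigr)=z\pm\eps Z_{w^\beta p}(z)+O_{\cc^1}(\eps^2).$$
Expansions $\id+\eps Z$, with $Z\in\cc^1$ and remainders as in the statement, are stable under composition, inversion and smooth conjugation, because $DZ$ is uniformly continuous. This gives the first claim.

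Put $\theta=\sigma/s$. Up to additive constants and a factor $-2$, the derivatives $\partial_t$, $\partial_w$, $\partial_t^2$, $\partial_t\partial_w$ of $f_\sigma$ at $z_0$ are
$$p'(\theta),\qquad\beta p(\theta)-\theta p'(\theta),\qquad p''(\theta),\qquad\beta p'(\theta)-\theta p''(\theta).$$
Suppose that a non-trivial combination of these functions is constant. Then $p$ solves a linear differential equation of order one or two with polynomial coefficients, and so is analytic on a subinterval, which is excluded. This proves the second claim. It also shows that these four derivatives of $\sum\lambda_if_{\sigma_i}$ can be prescribed at will. The values $(0,0,0,1)$ give a non-degenerate critical point.
\end{proof}

In the rest of this subsection, all words are products of boundedly many $K_\sigma^{\pm1}$ with $\sigma\in\eps\Z$. Let $A(W)$ be the corresponding signed sum of the matrices $DZ_{f_\sigma}(z_0)$. Then
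\begin{equation}\label{eq:DW}
DW(z)=I+\eps A(W)+o(\eps)\qquad\text{when }z\to z_0 .
\end{equation}
If $W_i=\id+d_i$, the commutator $[W_1,W_2]=(W_2W_1)^{-1}W_1W_2$ satisfies $A([W_1,W_2])=0$ and
\begin{equation}\label{eq:comm}
[W_1,W_2]z-z=(I+O(\eps))\bigl(d_1(W_2z)-d_1(z)-d_2(W_1z)+d_2(z)\bigr).
\end{equation}

Consider points $z=z(N)\to z_0$ and radii $R=R(N)\to0$. We call a function $\mathcal E\geq0$ \emph{negligible at $(z,R)$} if
$$\frac{\int_{B(z,LR)}\mathcal E^2}{\int_{B(z,R)}|G|^2}\longrightarrow0\quad\text{for every fixed }L.$$
Equivalently, this holds for some $L=L(N)\to\infty$. A word $W$ is \emph{good at $(z,R)$} if $Wz-z=O(R)$ and $\err_W$ is negligible. For a family of words, all bounds, including the one on the length, are required to be uniform. We make three observations.

\begin{enumerate}
\item[(a)] By \eqref{eq:sub}, products and inverses of good words are good. By \eqref{eq:DW}, the displacement $W-\id$ is constant on $B(z,LR)$ up to $O(\eps R)$. So displacements of good words add, up to $O(\eps R)$.
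\item[(b)] If $\mathcal E$ is negligible at $(z,R)$ and $\rho\le R$, then $\mathcal E$ is negligible at $(z',\rho)$ for some $z'\in B(z,2R)$. To see this, integrate $\int_{B(z',L\rho)}\mathcal E^2$ and $\int_{B(z',\rho)}|G|^2$ over $z'\in B(z,2R)$, and let $L\to\infty$ slowly.
\item[(c)] Suppose that a proportion $1-o(1)$ of the points of a disc of radius $\kappa R$, with $\kappa>0$ fixed, lie within $O(\eps R)$ of displacements of good words. Then, for fixed $L$, so does every vector of length at most $LR$. Indeed, every vector of length at most $\kappa R/2$ is a difference of two such points, and (a) applies.
\end{enumerate}

\begin{lemma}\label{lem:SK}
Fix an integer $m\ge1$ and let $R=\eps^m$. There are points $z\to z_0$ such that, at $(z,R)$:
\begin{enumerate}
\item[(i)] $G^*$ is negligible;
\item[(ii)] for each fixed $L$ there are good words $V_\xi$, $|\xi|\le LR$, with $V_\xi z=z+\xi+O(\eps R)$;
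\item[(iii)] there is a good word $P$ with $Pz=z+O(\eps R)$ and $A(P)^{-1}=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: the case $m=1$.} Let $\mathcal E^2$ be the sum of $(G^*)^2$ and the average of $\err_{K_\sigma}^2$ over $\sigma\in\eps\Z\cap[-\sigma_0,\sigma_0]$. By \eqref{eq:inv} and Lemma~\ref{lem:H}, $\mathcal E$ is negligible at $(z_0,R')$ if $R'\to0$ slowly enough. By (b) it is negligible at some $(z,\eps)$. By Chebyshev's inequality, $K_\sigma$ is good there for a proportion $1-o(1)$ of the parameters $\sigma$.

By Lemma~\ref{lem:K}, the map $(\sigma,\sigma')\mapsto Z_{f_\sigma}(z)+Z_{f_{\sigma'}}(z)$ is a diffeomorphism on some fixed small square, with uniform bounds. Rounding $\sigma$ and $\sigma'$ to $\eps\Z$ changes its value by $O(\eps)$. So (c), applied to the words $K_\sigma K_{\sigma'}$, gives (ii).

Take $\lambda_i$, $\sigma_i$ and $Z$ from Lemma~\ref{lem:K}, and choose $\sigma_i'\to\sigma_i$ such that $K_{\sigma_i'}$ is good. For a fixed integer $k$ let $P_0=\prod_iK_{\sigma_i'}^{\lfloor k\lambda_i\rfloor}$. For large $N$ we have $|P_0z-z|\le C\eps$ and $\|A(P_0)-kDZ(z_0)\|\le C$, with $C$ independent of $k$. If $k$ is large enough, $P=V_{z-P_0z}P_0$ satisfies (iii).

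\smallskip
\textbf{Step 2: from $R$ to $\eps R$.} The words $C_\xi=[P,V_\xi]$, $|\xi|\le R$, are good at $(z,R)$. There are finitely many of them for each $N$, and we may choose them measurably in $\xi$. By (b) there is $z'\in B(z,2R)$ such that $G^*$, $\err_P$ and the quadratic mean of $\err_{C_\xi}$ over $\xi$ are negligible at $(z',\eps R)$.

On $B(z,LR)$ we have $d:=P-\id=O(\eps R)$ and $V_\xi-\id=\xi+O(\eps R)$. So \eqref{eq:comm} gives
$$C_\xi z'-z'=d(z'+\xi)-d(z')+O(\eps^2R).$$
Hence $C_\xi$ is good at $(z',\eps R)$ for a proportion $1-o(1)$ of the vectors $\xi$. The map $\xi\mapsto d(z'+\xi)-d(z')$ has derivative $\eps(A(P)+o(1))$. It therefore sends these vectors onto a set containing a proportion $1-o(1)$ of a disc of radius $\kappa\eps R$, with $\kappa>0$ fixed. By (c) we obtain (ii) at $(z',\eps R)$, with words $V'_\xi$ that are products of commutators. In particular $A(V'_\xi)=0$. Since $P$ is good at $(z',\eps R)$, the word $V'_{z'-Pz'}P$ satisfies (iii).
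\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high} when $p$ is nowhere analytic]
Take $m=\lfloor(\beta+1)/2\rfloor$, so that $\sqrt h\le R$ and $\eps R=o(\sqrt h)$. Let $V=V_{(\sqrt h/2,0)}$, $V'=V_{(0,\sqrt h)}$ and $W=[V',V]$. Fix $z_1=(t_1,\eta_1)\in B(z,R)$. By \eqref{eq:comm}, $Wz_1-z_1=O(\eps\sqrt h)$.

The number $-\Theta_W(z_1)$ is the total increment of $S-\eta_1t$ along the four steps of $W$. By \eqref{eq:dTheta}, at distance $O(\sqrt h)$ from $z_1$, the increment produced by $V_{(\xi_1,\xi_2)}$ has differential
$$(\eta'-\eta_1)\d t'-(\eta-\eta_1)\d t=\xi_2\d t+o(\sqrt h).$$
So the increments of $V$ and $V^{-1}$ cancel up to $o(h)$. Those of $V'$ and $V'^{-1}$ are taken at points whose $t$-coordinates differ by $\sqrt h/2+o(\sqrt h)$, so they add up to $h/2+o(h)$. Thus $\e(\Theta_W/h)\to-1$ uniformly on $B(z,R)$. By Lemma~\ref{lem:phase}, $|G|\le\err_W+G^*$ on this disc. This is impossible, since the right-hand side is negligible.
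\end{proof}

\subsection{Analytic curves}
Now assume that $p$ is analytic. We regard $a_\pm$ as analytic functions of $(t,\eta,\eps)$ near $(0,1,0)$. Write $\ad_fg=\{f,g\}=\partial_\eta f\,\partial_tg-\partial_tf\,\partial_\eta g$. A \emph{bracket of length $\ell$} is an iterated Poisson bracket with $\ell$ entries, each equal to $a_+$ or $a_-$.

\begin{lemma}\label{lem:alg}
Some bracket of length $\ell>\beta$ has a non-zero Taylor coefficient in $\eps$ of order at most $\beta+1$.
\end{lemma}

\begin{proof}
By multilinearity we may also use the entries
$$X=\frac{a_++a_-}2=w^\beta+O(\eps^2),\qquad Y=\frac{a_--a_+}2=\frac\eps sw^{\beta-1}p'(t)+O(\eps^3).$$
For functions $f,g$ of $t$ we have $\{w^af,w^bg\}=\frac1{\beta+1}w^{a+b-\beta-1}(afg'-bf'g)$. Let $m=\lfloor\beta\rfloor$. The coefficient of $\eps$ in $\ad_X^mY$ is a non-zero multiple of $w^{\beta-1-m}p^{(m+1)}$. We may therefore assume that $p$ is a polynomial of degree $d$, with $2\le d\le\beta$.

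\smallskip
\textbf{Case 1: $3\le d<\beta$, or $d=2$ and $\beta\notin2\Z$.} By induction,
$$\ad_Y^iX=\eps^iw^{\beta-2i}f_i(t)+O(\eps^{i+1}),$$
where $f_0=1$ and $f_i$ is a polynomial of degree at most $i(d-2)$. From $i$ to $i+1$, the coefficient of that degree is multiplied by a non-zero constant times
$$i\bigl(\beta(d-2)+d\bigr)-\beta(d-1).$$
The root of this expression lies in $(1,2)$ if $3\le d<\beta$, and equals $\beta/2$ if $d=2$. It is not an integer, so $f_m\ne0$.

\smallskip
\textbf{Case 2: $d=\beta$.} On the curve $a_+=1$, use the parameter $\theta=y_+/s=t+\eps p(t)/s$ and write $a_-=1+2x$. Then $\ad_{a_+}^da_-=2s^{-d}\partial_\theta^dx$ and
$$\zeta:=\frac{\eps p'(t)}s=\frac{(1+2x)^s-1}{2s(1+x)}.$$
The coefficient of $\eps^3$ in $x$ is a polynomial in $\theta$, whose term of degree $3(d-1)$ depends only on the leading term of $p$. When $p$ is a monomial, we have $\theta=t(1+\zeta/d)$. Using $s=1+1/d$, we then find
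$$\frac{\eps p'(\theta)}s=\zeta\Bigl(1+\frac\zeta d\Bigr)^{d-1}=x-\frac{(d-1)(3d-2)}{6d^2}x^3+O(x^4).$$
Inverting this series shows that the term of degree $3(d-1)$ is not zero. Since $3(d-1)\ge d$ and $3\le\beta+1$, the bracket $\ad_{a_+}^da_-$ is as required.

\smallskip
\textbf{Case 3: $d=2$ and $\beta=2q$ with $q\in\Z$.} Here $p''$ is constant and $\eps p'=(a_-^s-a_+^s)/(a_++a_-)$. Hence
$$\{X,Y\}=\frac{\eps p''X}{(sa_+^{s-1}+\eps p')(sa_-^{s-1}-\eps p')}=\frac{\eps p''}{s^2}\,\omega,\qquad\omega=X^{1-1/q}\Bigl(1+(2-s)\frac{Y^2}{X^2}+\cdots\Bigr),$$
where the dots denote higher even powers of $Y/X$. On functions of $(X,Y)$, the operators $\ad_X$ and $\ad_Y$ are non-zero multiples of $\eps\omega\partial_Y$ and $\eps\omega\partial_X$. We have
$$(\omega\partial_X)^iX=X^{1-i/q}\Bigl(A_i+(2-s)B_i\frac{Y^2}{X^2}+\cdots\Bigr),$$
where $A_1=B_1=1$, $A_{i+1}=(1-i/q)A_i$ and $B_{i+1}=A_{i+1}-(1+i/q)B_i$. By induction on $1\le i\le q$, we get $B_i\ge A_i>0$ for odd $i$ and $B_i<0$ for even $i$. So $B_q\ne0$, and on $Y=0$ the function $(\omega\partial_Y)^2(\omega\partial_X)^qX$ is a non-zero multiple of $X^{-2/q}$. It remains non-zero there after $q-1$ further applications of $\omega\partial_X$. The resulting bracket has length $\beta+2$, and its coefficient of $\eps^{\beta+1}$ is not zero.
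\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high} when $p$ is analytic]
Put $\tilde Z_f=Z_f+(\eta\partial_\eta f-f)\partial_S$. Then $\Phi_\pm^\sigma$ is the flow of $\tilde Z_{a_\pm}$, and $[\tilde Z_f,\tilde Z_g]=\tilde Z_{\{f,g\}}$. Let $B$ be the bracket of length $\ell$ given by Lemma~\ref{lem:alg}, and let $W_\sigma$ be the corresponding iterated commutator of the maps $\Phi_\pm^\sigma$. By the usual expansion of commutators of flows, $W_\sigma=\id\pm\sigma^\ell\tilde Z_B+O(\sigma^{\ell+1})$. Therefore $\Theta_{W_\sigma}=\pm\sigma^\ell B+O(\sigma^{\ell+1})$.

The function $\Theta_{W_\sigma}$ is analytic in $(t,\eta,\sigma,\eps)$. It vanishes for $\eps=0$, since the two flows then coincide. Moreover, the construction is invariant under the scaling $(\eta,S,\sigma,\eps)\mapsto(\lambda^{\beta+1}\eta,\lambda^{\beta+1}S,\lambda\sigma,\lambda\eps)$. Thus
$$\Theta_{W_\sigma}=\eta\sum_{k\ge1,\ j\ge\ell}\theta_{k,j}(t)\,(\eps/w)^k(\sigma/w)^j,$$
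and $\theta_{k,\ell}\not\equiv0$ for some $k\le\beta+1$. Let
$$\vartheta=\max\Bigl\{\frac{\beta+1-k}j:\theta_{k,j}\not\equiv0\Bigr\}.$$
Then $0\le\vartheta\le\beta/\ell<1$. So for each small $\lambda>0$ we can choose $\sigma\in\eps\Z$ with $\sigma/\eps^\vartheta\to\lambda$. With this choice $\Theta_{W_\sigma}/h$ converges in $\cc^1(U_0)$, and its limit on $\eta=1$ is
$$\Psi(t,\lambda)=\sum_{k+\vartheta j=\beta+1}\lambda^j\theta_{k,j}(t)\not\equiv0 .$$
Since $W_\sigma\to\id$ in $\cc^1$, the pair $(t',\eta)$ is a coordinate system, and \eqref{eq:dTheta} gives $W_\sigma z-z=O(h)$. Now Lemma~\ref{lem:phase}, \eqref{eq:inv} and Lemma~\ref{lem:H} imply that $\Psi(t,\lambda)\in\Z$ for all small $t$ and $\lambda$. As $\Psi$ is analytic and $\Psi(t,0)=0$, we get $\Psi\equiv0$, a contradiction.
\end{proof}

\section{Zero sets of infinite dispersive sums}\label{sec:4}

We now prove Theorem~\ref{thm:zero}. The notation of Section~\ref{sec:3} is no longer in use. After shrinking $J$ and possibly replacing $(p,n)$ by $(-p,-n)$, we may assume that $p''>0$ on $J$. We put $D=(2\pi i)^{-1}\partial_t$ and fix $\delta=\frac13\min(1,s-1)$.

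\subsection{Two virial estimates}
The instantaneous frequency $\phi_n'$ increases with $t$ when $n>0$ and decreases when $n<0$. Both of the following lemmas rest on this fact.

\begin{lemma}\label{lem:poly}
If $u=0$ on $J$, then
\begin{equation}\label{eq:tail}
\sum_{|n|\ge N}|c_n|^2\le C_\rho N^{-2\rho}\|c\|^2,\qquad N\ge1,
\end{equation}
for $\rho=7/4$, with $C_\rho$ independent of $c$. If $p\in\cc^\infty(J)$, this holds for every $\rho$.
\end{lemma}

\begin{proof}
Let $\|c\|=1$. Assume \eqref{eq:tail} for some $\rho\ge0$, with $\rho\le7/4$ unless $p$ is smooth. It suffices to deduce it for $\rho+(s-1)/3$.

Let $\psi$ be smooth and even, with $\psi=0$ on $[0,1]$, $\psi'>0$ on $(1,4)$ and $\psi=1$ on $[4,\infty)$. Put $\psi_n=\psi(\phi_n'/N^s)$. For large $N$, this function vanishes when $|n|\le N/2$, and $\|\psi_n'\|_\infty\lesssim N^{1-s}$ for all $n$. Take $\chi,\tilde\chi\in\cc_c^\infty(\operatorname{int}J)$ with $\chi\ge0$, $\chi\not\equiv0$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Let $r_n$ be the supremum of $|\psi(D/N^s)(\tilde\chi e_n)-\psi_ne_n|$ on $\operatorname{supp}\chi$.

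The operator $1-\psi(D/N^s)$ is the convolution with a Schwartz function at scale $N^{-s}$. By Taylor's formula, $r_n\lesssim(1+|n|)N^{-2s}$. For $|n|\ge5N$ we integrate by parts $j$ times, estimating each term that contains $p''$ as soon as it appears. This gives $r_n\lesssim_j(N/|n|)^{sj}+|n|^{1-2s}$. If $p$ is smooth, non-stationary phase also gives $r_n=O(N^{-\infty})$ for $|n|\le N/2$. We use the first bound for $|n|\le N^{11/10}$ and the second one beyond. By the Cauchy--Schwarz inequality on dyadic blocks,
$$E:=\sum|c_n|r_n\lesssim N^{7/4-2s-\rho}.$$
Put $w_\pm=\sum_{\pm n>0}c_n\psi_ne_n$. Since $\tilde\chi u=0$, we have $|w_++w_-|\le E$ on $\operatorname{supp}\chi$. By Lemma~\ref{lem:one}, $\|w_\pm\|_{L^2(J)}\lesssim N^{-\rho}$. Hence
\begin{equation}\label{eq:vir}
\int\chi'\bigl(|w_-|^2-|w_+|^2\bigr)\lesssim N^{7/4-2s-2\rho}.
\end{equation}

Expand the left-hand side. The diagonal terms are $|c_n|^2\sgn(n)\int\chi\,(\psi_n^2)'$. They are non-negative, and they are $\gtrsim N^{1-s}|c_n|^2$ when $2\le|n/N|^s\le3$. In an off-diagonal integral $\int\chi'\psi_n\psi_me_n\overline{e_m}$ the indices have the same sign. We integrate by parts once, and once more in the term where the derivative falls on $\chi'$. This gives the bound $O(N^{1-s}/\lambda_{n,m})$. By \eqref{eq:schur}, the off-diagonal terms contribute $O(N^{2-2s-2\rho}\log N)$. So \eqref{eq:vir} yields
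$$\sum_{2\le|n/N|^s\le3}|c_n|^2\lesssim N^{1-s-2\rho}\log N,$$
and we conclude by summing over a geometric sequence of values of $N$.
\end{proof}

\begin{lemma}\label{lem:gevrey}
If $p$ is analytic on $J$ and $u=0$ on $J$, then $\log(1/|c_n|)\gtrsim|n|^{s-1+\delta}$ for large $|n|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poly}, $u$ can be differentiated term by term. Let $N$ be large and $k=\lfloor N^{s-1+\delta}\rfloor$. For $|n|\ge N$ put $\theta_n=k|n|^{1-s}$, so that $|n|^{1-s}\le\theta_n\le|n|^\delta$.

For $t$ in a fixed complex neighbourhood of $J$, we compute $D^ke_n(t)$ by Cauchy's formula on the circle of radius $k/(2\pi|\phi_n'(t)|)$. On this circle $e_n(t+z)=e_n(t)\e(\phi_n'(t)z)(1+O(\theta_n^2/|n|))$, and the mean of $|\e(\phi_n'(t)z)|$ is $O(e^k/\sqrt k)$. By Stirling's formula, $D^ke_n=(\phi_n')^k(1+O(\theta_n^2/|n|))e_n$. Thus
$$D^ke_n=|n|^{sk}A_ne_n,\qquad A_n=\exp\bigl(\sgn(n)\theta_n(p'+o(1))\bigr),$$
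where the $o(1)$ is holomorphic and uniform in $|n|\ge N$. On $J$ it follows that
$$|A_n^{(j)}|\lesssim_j|n|^{j\delta}|A_n|,\qquad\sgn(n)(|A_n|^2)'\gtrsim|n|^{1-s}|A_n|^2,\qquad|A_n|\ge e^{-k}.$$

Fix an integer $B$ so large that $B(s-1-\delta)\ge\varrho+2$, where $\varrho=s-1+(B+2)\delta$. Write $J=[t_-,t_+]$ and $\chi=((t-t_-)(t_+-t))^{B+1}$. Split $0=D^ku=w_++w_-+w_0$ according to $n\ge N$, $n\le-N$ and $|n|<N$. Cauchy's estimates on discs of radius $k/N^s$ give $\|w_0\|_{\cc^B}\le E:=(CN^s)^{k+B}$. Put
$$m_n=|c_n|\,|n|^{sk}\|A_n\|_{L^\infty(J)},\qquad\Sigma=\sum_{|n|\ge N}|n|^{-\varrho}m_n^2<\infty ,$$
and consider the identity
$$\int_J\chi'\bigl(|w_-|^2-|w_+|^2\bigr)=\int_J\chi'\bigl(|w_0|^2+2\Re(w_+\overline{w_0})\bigr).$$
The function $|A_n|$ is comparable to its maximum on an interval of length $|n|^{-\delta}$. So the diagonal terms on the left add up to $\gtrsim\Sigma$. After $B$ integrations by parts, which produce no boundary terms, the off-diagonal term $(n,l)$ is $O(m_nm_l\max(|n|,|l|)^{-\varrho-2})$. These terms add up to $O(\Sigma/N)$. In the same way, the right-hand side is $O(E^2+E\Sigma^{1/2})$. Hence $\Sigma\lesssim E^2$, and so
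$$|c_n|\lesssim|n|^{\varrho/2}(CN^s)^B\bigl(eCN^s/|n|^s\bigr)^k,\qquad|n|\ge N .$$
It remains to take $N=\lfloor|n|/C'\rfloor$ with $C'$ a large constant.
\end{proof}

\subsection{Gap theorems along complex curves}
For fixed $b\in\R$, put $\mu_n=|n|^s+bn+b_0$, with $b_0$ chosen so that $\mu_n\ge1$ for all $n$. Given $N\in\Z$, put $R_n=(\mu_n-\mu_N)^2/(\mu_n+\mu_N)$. The next lemma says that a dominant high-frequency term cannot be cancelled along a curve whose imaginary part varies.

\begin{lemma}\label{lem:gap}
Fix $r,A>0$. There is no sequence of data $(N,\kappa,h,\gamma,(d_n))$ with
$$|N|\to\infty,\qquad|N|^{\delta/2-1}\le\kappa\le1,\qquad0\le h\le A\kappa,\qquad h\to0,$$
that satisfies the following conditions:
\begin{enumerate}
\item[(a)] $\gamma$ is holomorphic on $|t|<2r$, $|\gamma'|\le A$, $\Im\gamma(0)=o(\kappa)$, and $\kappa/A\le|\Im\gamma'(t)|\le A\kappa$ for real $t$;
\item[(b)] $|d_N|=1$ and $|d_n|\le e^{hR_n}$ for all $n$;
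\item[(c)] $\sum d_n\e(\mu_nt+n\gamma(t))=0$ for $|t|<2r$, $\Im t>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $c$ denotes small positive constants. We may assume that $N>0$, $\Re\gamma(0)=0$ and $d_N=1$. Increasing $h$, we may also assume that $h\ge\kappa/\log N$. Put
$$v=sN^{s-1}+b,\qquad\Delta_n=\mu_n-\mu_N,\qquad\rho_n=\Delta_n-v(n-N).$$
Then $0\le\rho_n\lesssim\mu_n+\mu_N$ and $\kappa/v=o(h)$. In the variable $\zeta=t+\gamma(t)/v$, with $\Gamma(\zeta)=\gamma(t)$, condition (c) becomes
$$\sum d_n\e(\psi_n(\zeta))=0,\qquad\psi_n(\zeta)=\Delta_n\zeta-\rho_n\Gamma(\zeta)/v .$$
On the rectangle $|\Re\zeta|\le r$, $|\Im\zeta|\le2h$ we have $|\Im\Gamma|\lesssim\kappa$ and $\Im t=\Im\zeta+o(h)$. So the identity holds on its top side, with uniform convergence. For real $\zeta$ we have $\Im\Gamma(\zeta)=\Im\gamma(\Re t)+o(\kappa)$. By (a), $\Im\Gamma\le-c\kappa$ on one of the two intervals $\pm[r/5,4r/5]$, which we call $K$.

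Let $\chi\in\cc_c^\infty(\operatorname{int}K)$ have integral $1$, and let $\chi_N$ be its convolution with $\sqrt{\mu_N}\,e^{-\pi\mu_N\zeta^2}$. This entire function satisfies $|\chi_N|+|\chi_N'|\lesssim e^{\pi\mu_N(\Im\zeta)^2}$, with an extra factor $e^{-c\mu_N}$ when $\Re\zeta\notin K$. Let $I_n$ be the integral of $d_n\chi_N\e(\psi_n)$ over the top side. Then $\sum I_n=0$ and $I_N\to1$. We reach a contradiction by showing that $\sum_{n\ne N}|I_n|\to0$.

Move the path of integration in $I_n$ to the height $y_n=h\Delta_n/(\mu_n+\mu_N)$, adding two vertical sides. We have $\Delta_ny_n=hR_n$ and $\mu_Ny_n^2\le h^2R_n$. So on the new path
\begin{equation}\label{eq:path}
|d_n\e(\psi_n)|\,(|\chi_N|+|\chi_N'|)\lesssim\exp\bigl(-4hR_n+2\pi\rho_n\Im\Gamma/v\bigr)\le\exp\bigl(-4hR_n+o(h)\rho_n\bigr),
\end{equation}
again with an extra factor $e^{-c\mu_N}$ when $\Re\zeta\notin K$. On the vertical sides, a loss $e^{O(h\mu_N)}$ has been absorbed in this factor. Fix a small $\eta>0$.

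The indices with $|\Delta_n|\ge\eta\mu_N$ have $R_n\gtrsim\mu_n+\mu_N$. They contribute $O(\sum_n e^{-ch(\mu_n+\mu_N)})=o(1)$. There are $O(N)$ other indices. For each of them, the part of the path with $\Re\zeta\notin K$ contributes $O(e^{-c\mu_N})$, so we only need to consider the segment $K+iy_n$.

If $n<0$, then $\rho_n/v=N+|n|+\Delta_n/v\ge N/2$. Since $|y_n|\le A\eta\kappa$, we still have $\Im\Gamma\le-c\kappa$ on the segment. By \eqref{eq:path}, the integral is $O(e^{-c\kappa N})$, and $\kappa N\ge N^{\delta/2}$.

If $n>0$ and $n\ne N$, then $\rho_n\asymp N^{s-2}(n-N)^2\asymp R_n\le|\Delta_n|$. So \eqref{eq:path} is bounded, $\psi_n'=\Delta_n(1+O(1/v))$ and $\psi_n''=O(|\Delta_n|/v)$. An integration by parts bounds the integral by $O(1/|\Delta_n|)$. These bounds add up to $O(v^{-1}\log N)$.
\end{proof}

For $c\in\ell^2$, define $\sigma\in[0,\infty]$ by
$$2\pi\sigma=\liminf_{|n|\to\infty}|n|^{-s}\log(1/|c_n|).$$
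Then $F$ is holomorphic on $\{\Im t>-\sigma\}\times\C$. Our first consequence of Lemma~\ref{lem:gap} is of Fabry type.

\begin{proposition}\label{prop:fabry}
{\rm(i)} Let $p$ be analytic near $t_0\in\operatorname{int}J$. If $u=0$ on $J$ and $F(t,p(t))=0$ for $t$ near $t_0$ with $\Im t>0$, then $\sigma>0$.

{\rm(ii)} Let $\sigma<\infty$ and let $q$ be holomorphic near a point $t_1$ with $\Im t_1=-\sigma$. If $F(t,q(t))=0$ for $t$ near $t_1$ with $\Im t>-\sigma$, then $q'(t_1)\in\R$.
\end{proposition}

\begin{proof}
(i) We may assume that $t_0=0$, $p(0)=0$ and $\ell_n:=\log(1/|c_n|)\ge0$. Take $b=p'(0)$ and $\alpha=(s-1+\delta/2)/s<1$. By Lemma~\ref{lem:gevrey} on a small interval, $\ell_n/\mu_n^\alpha\to\infty$.

Suppose that $\ell_m/\mu_m\to0$ along a sequence $|m|\to\infty$. Put $\lambda=2\ell_m/\mu_m^\alpha$, so that $\lambda\to\infty$, and let $N$ maximize $\lambda\mu_n^\alpha-\ell_n$. Comparison with $n=m$ gives $\mu_N^\alpha\ge\mu_m^\alpha/2$. Define $\kappa$ by $2\pi\kappa=\alpha\lambda\mu_N^{\alpha-1}$. Then $|N|^{\delta/2-1}\le\kappa\lesssim\ell_m/\mu_m\to0$. The numbers $d_n=(c_n/c_N)e^{2\pi\kappa(\mu_n-\mu_N)}$ satisfy
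$$\log|d_n|\le\lambda\bigl(\mu_N^\alpha-\mu_n^\alpha+\alpha\mu_N^{\alpha-1}(\mu_n-\mu_N)\bigr)\le C\kappa R_n$$
for some $C\ge1$. The function $\gamma(t)=p(t-i\kappa)-b(t-i\kappa)$ has $\gamma(0)=O(\kappa^2)$, and $\Im\gamma'(t)=-\kappa p''(t)+O(\kappa^2)$ for real $t$. This contradicts Lemma~\ref{lem:gap} with $h=C\kappa$.

(ii) Suppose that $q'(t_1)\notin\R$. Take $b=0$, $\tilde c_n=c_n\e(\mu_nt_1+nq(t_1))$ and $\ell_n=\log(1/|\tilde c_n|)$. Then $\liminf\ell_n/\mu_n=0$. Choose a sequence $|m|\to\infty$ with $\ell_m/\mu_m\to0$. For fixed $h>0$, put $f(\mu)=\frac h2(\sqrt\mu-\sqrt{\mu_m})^2$ and let $N$ minimize $\ell_n+f(\mu_n)$. Comparison with $n=m$ gives $\mu_N/\mu_m\to1$. Hence $y:=f'(\mu_N)/(2\pi)\to0$. For large $|m|$, the numbers $d_n=(\tilde c_n/\tilde c_N)e^{-2\pi y(\mu_n-\mu_N)}$ satisfy
$$\log|d_n|\le f(\mu_n)-f(\mu_N)-f'(\mu_N)(\mu_n-\mu_N)=\tfrac h2\sqrt{\mu_m/\mu_N}\,(\sqrt{\mu_n}-\sqrt{\mu_N})^2\le hR_n .$$
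Now let $h\to0$ slowly. We contradict Lemma~\ref{lem:gap} with $\kappa=1$ and $\gamma(t)=q(t_1+iy+t)-q(t_1)$.
\end{proof}

The second consequence is of P\'olya type.

\begin{proposition}\label{prop:polya}
Let $\sigma=\infty$, $\lambda>0$ and $d\in\C\setminus\{0\}$. Let $q$ be holomorphic in a lower half-plane, with $q(t)=d\,\e(-\lambda t)(1+o(1))$ uniformly as $\Im t\to-\infty$. If $\sum c_n\e(\mu_nt+nq(t))\equiv0$, then $c$ is finitely supported.
\end{proposition}

\begin{proof}
Suppose not. For large $Y$, let $N$ maximize $|c_n|e^{2\pi Y\mu_n}$ and put $\kappa=e^{-2\pi\lambda Y}$. Then $|N|\to\infty$ as $Y\to\infty$.

\smallskip
\textbf{Case 1: $\kappa\ge|N|^{\delta-1}$ along a sequence $Y\to\infty$.} Choose $t_1\in\R$ with $d\,\e(-\lambda t_1)>0$. Then
$$\gamma(t):=q(t_1-iY+t)=|d|\kappa\bigl(\e(-\lambda t)+o(1)\bigr)$$
satisfies condition (a) of Lemma~\ref{lem:gap} on a small disc. That lemma, with $h=0$, gives a contradiction.

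\smallskip
\textbf{Case 2: $\kappa<|N|^{\delta-1}$ for all large $Y$.} Define $Y'$ by $e^{-2\pi\lambda(Y'+1)}=|N|^{\delta-1}$. Then $Y'\to\infty$ and $Y'<Y-1$. Let $a_n(\omega)$ be the limit of
$$\frac1{2L}\int_{-L-iy}^{L-iy}\e(\omega t+nq(t))\d t$$
as $L\to\infty$ along a fixed ultrafilter. By Cauchy's theorem, it does not depend on the large number $y$. Letting $y\to\infty$, we find
$$a_n(\omega)=0\ \ (\omega<0),\qquad a_n(0)=1,\qquad a_n(\lambda)=2\pi ind .$$
Taking $y=Y'$, we find $|a_n(\omega)|\le\exp(2\pi\omega Y'+C|n|\,|N|^{\delta-1})$. The hypothesis gives $\sum_nc_na_n(\mu_n-\omega)=0$ for every real $\omega$.

Put $g=|N|^{s-1}/4$. At most one index $N'\ne N$ satisfies $|\mu_{N'}-\mu_N|<g$. If there is none, the terms involving $N'$ below are omitted. For $\mu_n\ge\mu_N+g$ we have $|n|\,|N|^{\delta-1}=o(\mu_n-\mu_N)$ and $|c_n|\le|c_N|e^{-2\pi(Y'+1)(\mu_n-\mu_N)}$. Summing over these indices, we get
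\begin{equation}\label{eq:two}
\bigl|c_Na_N(\mu_N-\omega)+c_{N'}a_{N'}(\mu_{N'}-\omega)\bigr|\le|c_N|\,e^{2\pi Y'(\mu_N-\omega)-g}\qquad\text{for }|\omega-\mu_N|<g .
\end{equation}
If $N'$ does not exist or $\mu_{N'}<\mu_N$, then \eqref{eq:two} fails at $\omega=\mu_N$. If $\mu_{N'}>\mu_N$, we use \eqref{eq:two} at $\omega=\mu_{N'}$ to bound $c_{N'}$, and then at $\omega=\mu_N$. This gives $1\le2e^{-g+C|N|^\delta}$, which is false. If $\mu_{N'}=\mu_N$, we use $\omega=\mu_N$ and $\omega=\mu_N-\lambda$. Since $e^{2\pi\lambda Y'}\le|N|$, both $c_N+c_{N'}$ and $Nc_N+N'c_{N'}$ are $O(|N|e^{-g}|c_N|)$. This forces $N-N'\to0$, which is false as well.
\end{proof}

\subsection{A lemma on analytic curves}
We use the following standard facts on analytic curves in open subsets of $\C^2$; see \cite{Chirka}. The regular part of an irreducible curve is connected, and stays so after a discrete set is removed. Two irreducible curves that share a germ coincide. No curve is compact. Consequently, let a holomorphic function tend to $0$ at infinity on a subset of a curve that is closed in $\C^2$. Then, by the maximum principle, its modulus is bounded there by its supremum on the relative boundary of that subset.

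For entire relations, the next lemma goes back to Julia and Sto\"ilow; see \cite{Eremenko}. We include a proof.

\begin{lemma}\label{lem:dense}
Let $\Omega\subset\C$ be a domain, and let $\mathcal Z\subset\Omega\times\C$ be an irreducible analytic curve on which $t$ is not constant. Then $t(\mathcal Z)$ is dense in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise the closure of $t(\mathcal Z)$ has a boundary point $t_*\in\Omega$. Choose $x_*$ and $\rho>0$ such that the closed bidisc of radius $2\rho$ around $(t_*,x_*)$ lies in $(\Omega\times\C)\setminus\mathcal Z$. Choose $a$ outside the closure of $t(\mathcal Z)$ with $|a-t_*|<\rho$. The maximum principle on $\mathcal Z\cap\{|t-a|\le\rho\}$ gives $|x-x_*|^{-1}(\rho/|t-a|)^k\le1/\rho$ for every $k$. This is impossible, because $\mathcal Z$ has points with $|t-a|<\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
Suppose that $\mathcal N=\{c\in\ell^2:u=0\text{ on }J\}$ is not $\{0\}$.

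\smallskip
\textbf{Step 1: the curve is analytic somewhere.} By Lemma~\ref{lem:poly}, every $c\in\mathcal N$ satisfies $\sum|nc_n|<\infty$. The same lemma shows that the unit ball of $\mathcal N$ is compact, so $\dim\mathcal N<\infty$. If $\mathcal N$ were invariant under $(c_n)\mapsto(nc_n)$, it would contain an eigenvector of this map. That is impossible, since no $e_n$ vanishes. We can therefore fix $c\in\mathcal N$ and $t_0\in\operatorname{int}J$ with $A:=\partial_xF(t_0,p(t_0))\ne0$.

On the set $|\Im x|^s\le\Im t$ we have $|\e(|n|^st+nx)|\le e^{2\pi}$, so $\partial_xF$ is continuous there. For $t=\tau+iy$ with $\tau\in J$ and $y>0$, dominated convergence gives
$$|F(t,p(\tau))|\le\sum|c_n|\min(1,2\pi|n|^sy)=o(y^{1/s})\qquad\text{as }y\to0 .$$
Hence $F(t,x)=A(x-p(\tau))+o(y^{1/s})$ on the disc $|x-p(\tau)|\le y^{1/s}$, as $t\to t_0$. By Rouch\'e's theorem, $F(t,\cdot)$ has exactly one zero in this disc, and this zero is simple and interior. It depends holomorphically on $t$ and has the real boundary values $p(\tau)$. By Schwarz reflection, $p$ is analytic near $t_0$, and $F(t,p(t))=0$ for nearby $t$ with $\Im t>0$.

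Proposition~\ref{prop:fabry}(i) now gives $\sigma>0$. Let $\mathcal Z$ be the irreducible component of $\{F=0\}$ in $\{\Im t>-\sigma\}\times\C$ that contains the graph of $p$ near $t_0$.

\smallskip
\textbf{Step 2: $F$ is entire.} Suppose that $\sigma<\infty$. By Lemma~\ref{lem:dense}, $\mathcal Z$ has points with $\Im t>\sigma$. Join one of them to $(t_0,p(t_0))$ through regular points at which $t$ is a local coordinate. In this way the germ of $p$ at $t_0$ is continued along a path $\mathcal P$ that lies in $|\Im t|<\sigma$, except for its endpoint $t_1$, where $\Im t_1=\sigma$. Let $\gamma$ be the germ obtained at $t_1$.

Since $p$ is real, its continuation along the conjugate path $\overline{\mathcal P}$ is $q(t)=\overline{\gamma(\bar t)}$. The identity $F(t,p(t))=0$ persists along this path. By Proposition~\ref{prop:fabry}(ii), $q'$ is real on the line $\Im t=-\sigma$ near $\bar t_1$. So $\Im\gamma$ equals a constant $X$ on the line $\Im t=\sigma$ near $t_1$. By reflection,
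$$\gamma(t)=q(t-2i\sigma)+2iX .$$
Follow $\mathcal P$, and then $\overline{\mathcal P}+2i\sigma$ backwards. This continues the germ $p(t)$ to the germ $p(t-2i\sigma)+2iX$, within $\Im t>-\sigma$. Repeating this with translated paths, we obtain, for all $k\ge0$ and all real $t$ near $t_0$,
$$0=F(t+2ik\sigma,p(t)+2ikX)=\sum c_ne_n(t)\,e^{-4\pi k(\sigma|n|^s+Xn)}.$$
By strict convexity, at most two indices minimize $\sigma|n|^s+Xn$ on the support of $c$. Letting $k\to\infty$, we see that the corresponding terms $c_ne_n$ add up to $0$. This forces $p$ to be affine near $t_0$, contrary to $p''>0$.

Thus $\sigma=\infty$. The irreducible curves $\mathcal Z$ and $\overline{\mathcal Z}$ in $\C^2$ share a germ, so $\mathcal Z=\overline{\mathcal Z}$.

\smallskip
\textbf{Step 3: $\mathcal Z$ has an asymptotic direction.} We claim that there are points $(t_j,x_j)\in\mathcal Z$ with $\Im t_j\to+\infty$ and $\Im x_j/\Im t_j\to b\in\R$. Otherwise $|\Im x|/\Im t\to\infty$ uniformly on $\mathcal Z$ as $\Im t\to+\infty$. Choose $Y_0>0$ such that $|\Im x|\ge1$ on $\mathcal Z\cap\{\Im t\ge Y_0\}$. By Lemma~\ref{lem:dense}, after possibly changing the sign of $x$, the closed set
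$$\mathcal Z_+=\mathcal Z\cap\{\Im t\ge Y_0,\ \Im x\ge1\}$$
contains a point with $\Im t>Y_0$. For each $L>0$, the function $f=\exp(i(x/L-t)-Y_0)$ is bounded on $\mathcal Z_+$. It has modulus at most $1$ on the relative boundary, where $\Im t=Y_0$. Apply the maximum principle to $f^k/((t+i)(x+i))$ and let $k\to\infty$. We get $|f|\le1$ on $\mathcal Z_+$, that is, $\Im t-Y_0\le\Im x/L$. Letting $L\to\infty$ gives a contradiction.

\smallskip
\textbf{Step 4: $F$ is a finite sum.} Define $\mu_n$ with this value of $b$, and let $\mu_*$ be its minimum on the support of $c$. Put $z=x-bt$ and
$$H(t,z)=\sum c_n\e((\mu_n-\mu_*)t+nz),\qquad H_0(z)=\sum_{\mu_n=\mu_*}c_n\e(nz).$$
The functions $H$ and $F$ have the same zeros, and $H_0$ has at most two terms. For some $\eta>0$ we have $H-H_0=O(e^{-\eta\Im t})$ when $\Im t\ge1$ and $|\Im z|\le\eta\Im t$. The points $z_j=x_j-bt_j$ satisfy $\Im z_j=o(\Im t_j)$. So $H_0$ has exactly two terms, and the distance from $z_j$ to the zeros of $H_0$ tends to $0$.

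These zeros are simple, and there are finitely many of them modulo $1$. By Rouch\'e's theorem, for large $\Im t$, the zeros of $H$ near each zero $z_*$ of $H_0$ form one holomorphic graph $z=z_*+\gamma(t)$, where $\gamma\to0$ uniformly as $\Im t\to+\infty$. The curve $\mathcal Z$ meets one of these graphs, and hence contains it. For this graph $\gamma\not\equiv0$, since $\mathcal Z$ is not a line. So the Dirichlet series $H(t,z_*)$ is not identically zero. Its exponents are positive and tend to infinity. Let $\lambda$ be the smallest one with a non-zero coefficient. Then, for some $d\ne0$,
$$\gamma(t)=-\frac{H(t,z_*)}{H_0'(z_*)+o(1)}=d\,\e(\lambda t)(1+o(1))\quad\text{uniformly as }\Im t\to+\infty .$$
Since $\mathcal Z=\overline{\mathcal Z}$, the function $H$ also vanishes on the graph $z=\bar z_*+\overline{\gamma(\bar t)}$ over a lower half-plane. Proposition~\ref{prop:polya}, applied to the coefficients $c_n\e(n\bar z_*)$, shows that $c$ is finitely supported.

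\smallskip
\textbf{Step 5: conclusion.} Let $n_1<n_2$ be the extreme points of the support of $c$. Choose a new $b\in\R$ such that $\mu_{n_1}=\mu_{n_2}$, and again put $z=x-bt$. By convexity, $\mu_n\le\mu_{n_1}$ on the support. For $\Im t\le0$, the sum $\sum c_n\e((\mu_n-\mu_{n_1})t)\,\e(z)^n$ is therefore a Laurent polynomial in $\e(z)$ with bounded coefficients, whose extreme coefficients are the constants $c_{n_1}$ and $c_{n_2}$. So $\Im z$ is bounded on $\mathcal Z\cap\{\Im t\le0\}$, and by symmetry on all of $\mathcal Z$. By Lemma~\ref{lem:dense}, with $z$ in the role of $t$, the function $z$ is constant on $\mathcal Z$. Thus $p$ is affine near $t_0$, contrary to $p''>0$. \qed

\begin{thebibliography}{99}
\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. \textbf{185} (2011), 199--237.
\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
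\bibitem{DN} C. M. Dawson and M. A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006), 81--95.
\bibitem{Eremenko} A. Eremenko, \emph{Exceptional values in holomorphic families of entire functions}, Michigan Math. J. \textbf{54} (2006), 687--696; and \emph{Singularities of implicit functions}, unpublished note, 2015.
\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.
\bibitem{Ghys} \'E. Ghys, \emph{Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 137--178.
\bibitem{HJWW} B. H. Haak, Ph. Jaming, M. Wang and Y. Wang, \emph{Curved Ingham inequalities for dispersive trigonometric sums}, arXiv:2603.15193 (2026).
\bibitem{Haraux} A. Haraux, \emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. \textbf{68} (1989), 457--465.
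\bibitem{Ingham} A. E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. \textbf{41} (1936), 367--379.
\bibitem{JK} Ph. Jaming and V. Komornik, \emph{Moving and oblique observations of beams and plates}, arXiv:1903.07804.
\bibitem{Kahane} J.-P. Kahane, \emph{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{79} (1962), 93--150.
\bibitem{Mourre} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.
\bibitem{Polya} G. P\'olya, \emph{Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen}, Math. Z. \textbf{29} (1929), 549--640.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{WW} Y. Wang and M. Wang, \emph{Observability of dispersive equations from line segments on the torus}, arXiv:2205.04654.
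\end{thebibliography}

\end{document}
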